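\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,a4wide}

\numberwithin{equation}{subsubsection}
\newcommand{\pg}[1][]{\par\medskip\refstepcounter{subsubsection}\noindent\textbf{\thesubsubsection.\ #1}\ }
\newenvironment{stat}[1]{\par\medskip\refstepcounter{equation}\noindent\textbf{#1 \theequation.} --- \itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent\textbf{Proof.} --- }{\hfill$\square$\par\medskip}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\bg}{\langle}
\newcommand{\bd}{\rangle}
\newcommand{\hT}{\widehat{T}}

\title{A density theorem for unramified representations.\\ The case of split $p$-adic groups.}
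\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a split reductive group over a $p$-adic field, $H$ an algebraic subgroup and $\sigma$ a unitary representation of $H$. We determine when the representation of $G$ induced from $\sigma$ has an irreducible unramified subrepresentation. This happens only if $H$ is parabolic, and the subrepresentation then comes from the Levi quotient. No hypothesis is made on $H$ or on $\sigma$. In particular, the spherical Hecke algebra has no eigenvector in the $L^2$-space of a non-complete homogeneous variety, and a discrete subgroup which admits a square-integrable Hecke eigenfunction is Zariski dense.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Induced representations and Hecke eigenvectors}

\pg Let $F$ be a finite extension of $\mathbb{Q}_p$, with ring of integers $\oc$. Let $G$ be a split connected reductive group over $\oc$. We use the same letter for an algebraic group and for its group of $F$-points. Let $K=G(\oc)$ and let $\hc=C_c(K\backslash G/K)$ be the spherical Hecke algebra. A representation of $G$ is \emph{unramified} if it has a non-zero $K$-fixed vector. A unitary representation $\Pi$ of $G$ has an irreducible unramified subrepresentation if and only if $\hc$ has an eigenvector in $\Pi^K$.

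\pg[The problem.] --- Let $H\subset G$ be an algebraic subgroup defined over $F$, and let $\sigma$ be a unitary representation of $H$. We write $\Ind_H^G\sigma$ for the unitarily induced representation. Examples are $L^2(H\backslash G)$ and the spaces which carry the Whittaker, Bessel and Fourier--Jacobi models. We ask which unramified representations occur discretely in $\Ind_H^G\sigma$.

The trivial representation does so only if $H=G$. This is the $p$-adic form of Borel's density theorem \cite{Bor}. Ramified representations obey no such restriction: the Steinberg representation of a semisimple group, which has Iwahori-fixed vectors, occurs discretely in $L^2(G)$.

\pg[Earlier work.] --- The answer is known when there is an explicit unramified Plancherel formula. The first cases are due to Macdonald \cite{Mac} and to Casselman--Shalika \cite{CS}. Sakellaridis \cite[section 9]{Sak} treats a large class of spherical varieties, for $\sigma$ trivial or a character of Whittaker type. The Plancherel measure is then absolutely continuous on a translate of a compact torus. This agrees with the conjectures of Sakellaridis--Venkatesh \cite{SV}.

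For subgroups which are not spherical, the known results concern the support of the spectrum. Clozel \cite{Clo} derives predictions about it from Arthur's conjectures, and Venkatesh \cite{Ven} proves them for Levi subgroups of $GL(n)$. Over $\RR$, Benoist--Kobayashi \cite{BK} decide when $L^2(H\backslash G)$ is tempered. For discrete subgroups of real groups, Weich--Wolf \cite{WW} exclude tempered joint eigenfunctions under a dynamical hypothesis. To our knowledge, the problem above has remained open for general $H$ and $\sigma$.

The difficulty comes from the non-tempered spectrum, which appears when $H$ is large and $\sigma$ is not tempered. The same difficulty is met in the study of arithmetic quantum limits. There, de Faveri and Shem-Tov \cite{dFS} recently constructed Hecke operators which amplify certain Satake parameters and are small on the non-tempered subgroup $SO(1,3)\subset SO(1,4)$.

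\subsection{Statement of the results}

\pg Our main result answers the question completely.

\begin{stat}{Theorem}\label{thm:main} (cf. \S\,\ref{S:main})
Let $H\subset G$ be an algebraic subgroup and $\sigma$ a unitary representation of $H$.
\begin{enumerate}
\item If $H$ is not parabolic, then $\Ind_H^G\sigma$ has no irreducible unramified subrepresentation.
\item Suppose that $H=MN$ is a standard parabolic subgroup. An irreducible unramified representation of $G$ embeds in $\Ind_H^G\sigma$ if and only if it embeds in $\Ind_H^G\sigma'$ for some irreducible unramified subrepresentation $\sigma'$ of the representation $\sigma^N$ of $M$.
\end{enumerate}
\end{stat}

\pg[Consequences.] --- The following three corollaries are proved in subsection \ref{ssec:cor}. In the first one, $L^2(X)$ is the space of square-integrable half-densities on $X(F)$.

\begin{stat}{Corollary}\label{cor:var}
Let $X$ be a smooth, geometrically irreducible $G$-variety which has a non-complete orbit. Then $\hc$ has no eigenvector in $L^2(X)^K$.
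\end{stat}

\begin{stat}{Corollary}\label{cor:dense}
Let $\Gamma\subset G$ be a discrete subgroup. If $\hc$ has an eigenvector in $L^2(\Gamma\backslash G/K)$, then $\Gamma$ is Zariski dense.
\end{stat}

Borel's theorem is the case of a constant eigenfunction. The last corollary says that amplifiers exist for every subgroup and every parameter, if their size on the subgroup is measured by the operator norm. The estimates of \cite{dFS} are for the $L^1$-norm, which is larger.

\begin{stat}{Corollary}\label{cor:amp}
Let $H\subsetneq G$ be a unimodular algebraic subgroup, $\chi$ a character of $\hc$ and $\varepsilon>0$. There is $f\in\hc$ such that $\chi(f)=1$ and such that the restriction of $f^**f$ to $H$ has norm at most $\varepsilon$ in every unitary representation of $H$.
\end{stat}

\pg[Method.] --- There are two independent steps.

The first one concerns an arbitrary unitary representation $\tau$ of a parabolic subgroup $MN$, with $\tau^N=0$. An unramified subrepresentation of the induced representation contains a dominant eigenvector of the translation operators of the Iwahori--Hecke algebra, and also one of their adjoints. The corresponding generalized eigenspaces are in duality. We show that they have disjoint supports, cf. theorem \ref{thm:par}. Pairings of this kind are familiar from the theory of Patterson--Sullivan distributions and resonant states \cite{AZ,AFH}.

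The second step concerns a reductive subgroup. Such a subgroup goes to infinity in $G$ only along its own split tori, and this determines the moments of the spectral measures in generic directions. We first remove, by means of a Hecke operator, the part of the spectrum which grows faster than a given atom. We then detect the atom by the averaging argument of Wiener's lemma, cf. proposition \ref{prop:atom}. This suffices unless $H$ contains a split maximal torus of $G$. In that case we also use the deformation argument behind the ``fundamental parallelepiped'' bound for unitary representations, for which we refer to \cite{Ciu,JLLM}. We need that argument on the boundary of the parallelepiped, and we give it in full.

\subsection{The example of the subgroup $SO(4)\subset SO(5)$}

\pg This example is not used later, but it shows the role of unitarity. In the usual coordinates, the half-sums of positive roots of $G=SO(5)$ and of the split subgroup $H=SO(4)$ are $(\frac32,\frac12)$ and $(1,0)$. An exponent of $\sigma$ with real part $(s_1,s_2)$ can produce only a parameter with real part $(s_1-\frac12,s_2-\frac12)$, and only if $s_1\geq s_2\geq\frac12$. Since $H$ is isogenous to $SL(2)\times SL(2)$, unitarity gives $s_1+s_2\leq1$.

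The point $(\frac12,\frac12)$ remains. It does occur, for the product of the trivial representation of one factor with a unitary principal series of the other. The resulting parameter of $G$ is singular. An atom at this parameter would force a polynomial factor in the moments, and the matrix coefficients of $\sigma$ do not provide it.

\subsection{Plan of the article}

\pg Section \ref{sec:prelim} fixes the notation and recalls Macdonald's formulas. Section \ref{sec:par} treats parabolic subgroups. Section \ref{sec:atoms} relates the atoms of a spectral measure to its moments. This is applied to reductive subgroups in section \ref{sec:red}. The results of the introduction are deduced in section \ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

\pg Let $\varpi$ be a uniformizer of $F$ and $q$ the cardinality of the residue field. Let $B=TU$ be a Borel subgroup over $\oc$, with $T$ split, and let $T\bar U$ be the opposite one. Let $I\subset K$ be the inverse image of $B(\oc/\varpi)$. We denote by $\Phi\supset\Phi^+\supset\Delta$ the sets of roots, positive roots and simple roots, and by $\rho$ the half-sum of $\Phi^+$. The elements of the Weyl group $W$ are given representatives in $K$.

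Let $\La$ be the lattice of cocharacters of $T$ and $\La^+$ the set of dominant ones. We fix a $W$-invariant Euclidean norm on $\La\otimes\RR$. We write $\mu'\leq\mu$ if $\mu-\mu'$ is a sum of positive coroots. A statement holds for \emph{deep} $\mu$ if it holds as soon as all the $\bg\al,\mu\bd$, $\al\in\Delta$, are large enough. For $g\in G$, let $\kappa(g)\in\La^+$ be defined by $g\in K\varpi^{\kappa(g)}K$.

\pg[The dual torus.] --- Let $\hT=\mathrm{Hom}(\La,\CC^\times)$. We write $x^\mu$ for $x(\mu)$ and view $\CC[\La]$ as the ring of regular functions on $\hT$. A real linear form $\omega$ on $\La$ gives a point $q^\omega\in\hT$. The real part of $x\in\hT$ is defined by $|x^\mu|=q^{\bg\re x,\mu\bd}$. We put
\[
\Phi_x=\{\al\in\Phi\mid x^{\al^\vee}=1\},\qquad \Phi_x^+=\Phi_x\cap\Phi^+ .
\]

\pg[Exponential polynomials.]\label{S:exp} --- The ring $\CC[\La]$ acts on the functions $a:\La\to\CC$ by $(x^\eta\cdot a)(\mu)=a(\mu+\eta)$. An exponential polynomial is a finite sum $\sum_{\psi\in\hT}Q_\psi(\mu)\psi^\mu$, where the $Q_\psi$ are polynomials. They are determined by the values of the sum at the large elements of any open cone. If $f(\chi)\neq0$, the action of $f$ multiplies the leading homogeneous part of $Q_\chi$ by $f(\chi)$. Given $\chi$, there is such an $f$ which annihilates all the terms with $\psi\neq\chi$.

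\subsection{Spectral measures}

\pg[Macdonald's formulas.] --- We put
\[
A=\prod_{\al\in\Phi^+}(1-x^{-\al^\vee}),\qquad D=\prod_{\al\in\Phi^+}(1-q^{-1}x^{-\al^\vee}),\qquad R(f)=\sum_{w\in W}w(f/A).
\]
Note that $D(\chi)\neq0$ whenever $\re\chi$ is dominant. Let $\vol(K)=1$. For $\mu\in\La^+$, let $t_\mu=q^{-\bg\rho,\mu\bd}\mathbf 1_{K\varpi^\mu K}$, and let $n_\mu$ be the sum of $q^{-\ell(w)}$ over the stabilizer of $\mu$ in $W$. The Satake isomorphism $\hc\simeq\CC[\La]^W$ sends $t_\mu$ to
\begin{equation}\label{eq:mac}
P_\mu=n_\mu^{-1}R(Dx^\mu),
\end{equation}
cf. \cite{Mac,Cas80,HKP}. We identify the two algebras. The involution of $\hc$ becomes $f^*(x)=\overline{f(\bar x^{-1})}$.

The $P_\mu$ are orthogonal for the measure $|A/D|^2dx$ on the maximal compact subgroup of $\hT$, where $dx$ is the Haar probability measure, and $\|P_\mu\|^2=|W|/n_\mu$. Inserting \eqref{eq:mac} in the scalar product gives
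\begin{equation}\label{eq:coef}
f=\sum_{\mu\in\La^+}[x^\mu](fA/D)\,P_\mu\qquad(f\in\CC[\La]^W).
\end{equation}
Here $A/D$ is expanded in powers of the $x^{-\al^\vee}$, $\al\in\Phi^+$, and $[x^\mu]$ denotes the coefficient of $x^\mu$. The coefficients of $A/D$ are absolutely summable.

\pg[Moments.] --- Let $\Pi$ be a unitary representation of $G$ and $\xi\in\Pi^K$. By the spectral theorem, there is a positive measure $m$ with compact support on $\hT/W$ such that $\bg\Pi(f)\xi,\xi\bd=\int f\,dm$ for $f\in\hc$. The points $x$ of its support satisfy $\bar x^{-1}\in Wx$, so that $f^*=\bar f$ there. The measure $m$ has an atom at $W\chi$ if and only if $\xi$ is not orthogonal to the $\chi$-eigenspace of $\hc$. The \emph{moments} of $\xi$ are the numbers
\[
a(\mu)=\bg\Pi(t_\mu)\xi,\xi\bd=\int P_\mu\,dm\qquad(\mu\in\La^+).
\]
We extend $a$ by zero to $\La$. By \eqref{eq:coef}, for all $f,p\in\CC[\La]^W$, we have
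\begin{equation}\label{eq:mom1}
\int fp\,dm=\sum_{\mu\in\La}(p\cdot a)(\mu)\,[x^\mu](fA/D),
\end{equation}
where the sum is finite. By \eqref{eq:mac}, for every $f\in\CC[\La]$ and deep $\mu$, we have
\begin{equation}\label{eq:mom2}
(f\cdot a)(\mu)=\int R(fDx^\mu)\,dm .
\end{equation}

\section{Induction from a parabolic subgroup}\label{sec:par}

\subsection{Statement}

\pg Let $P=MN$ be a standard parabolic subgroup and $\tau$ a unitary representation of $P$. The representation $\Pi=\Ind_P^G\tau$ is realized on the functions $f$ such that $f(pg)=\delta_P(p)^{1/2}\tau(p)f(g)$, with $\|f\|^2=\int_K\|f(k)\|^2dk$.

\begin{stat}{Theorem}\label{thm:par}
Every eigenvector of $\hc$ in $\Pi^K$ takes its values in $\tau^N$.
\end{stat}

The subspace $\tau^N$ and its orthogonal complement are stable under $P$. We therefore assume $\tau^N=0$ in the rest of the section, and we show in \S\,\ref{S:parproof} that there is no eigenvector. We fix $\la\in\La^+$, central in $M$ and positive on the roots of $N$.

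\subsection{Translation operators}

\pg Let $W^P$ be the set of representatives of minimal length of $W_M\backslash W$, with the Bruhat order. For $w\in W^P$, the group $J_w=P\cap wIw^{-1}$ factors as $J_w^+T(\oc)J_w^-$, where
\[
J_w^+=P\cap w(U\cap I)w^{-1},\qquad J_w^-=P\cap w(\bar U\cap I)w^{-1}.
\]
Let $E_w^\pm$ be the orthogonal projection of $\tau$ onto the vectors fixed by $J_w^\pm$. The map $f\mapsto(f(w))_w$ identifies $\Pi^I$ with the orthogonal sum of the spaces $\tau^{J_w}$, $w\in W^P$, up to positive constants in the norms.

For $\mu\in\La^+$ and $f\in\Pi^I$, we put
\[
(\Theta_\mu f)(g)=q^{\bg\rho,\mu\bd}\int_{U(\oc)}f(gu\varpi^\mu)\,du,
\]
with $\vol(U(\oc))=1$. This is a multiple of the action of $I\varpi^\mu I$. These operators are invertible and satisfy $\Theta_{\mu+\mu'}=\Theta_\mu\Theta_{\mu'}$, cf. \cite{HKP}. They define an action of $\La$.

\begin{stat}{Lemma}\label{lem:tri}
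The value $(\Theta_\mu f)(w)$ depends only on the $f(w')$ with $w'\leq w$. The diagonal block of $\Theta_\mu$ on $\tau^{J_w}$ and its adjoint are
\[
\Theta_{\mu,w}=q^{\bg\rho_M,w\mu\bd}E_w^+\tau(\varpi^{w\mu}),\qquad
\Theta_{\mu,w}^*=q^{\bg\rho_M,w\mu\bd}E_w^-\tau(\varpi^{-w\mu}),
\]
where $\rho_M$ is the half-sum of the positive roots of $M$.
\end{stat}

\begin{pf}
Let $\bar N$ be the radical opposite to $N$ and $U_w=U\cap w^{-1}\bar Nw$. The map $u\mapsto Pwu$ is an isomorphism over $\oc$ from $U_w$ onto the Schubert cell of $w$ in $P\backslash G$. An $F$-point of this cell extends to an $\oc$-point of its closure. Its reduction lies in the cell of some $w'\leq w$, and $w'=w$ exactly when the point is integral in the cell. Thus, for $u\in U_w$, we have $wu\in Pw'I$ with $w'\leq w$, and $w'=w$ if and only if $u\in U_w(\oc)$.

We write $u\in U(\oc)$ as $u_1u_2$, with $wu_1w^{-1}\in J_w^+$ and $u_2\in U_w(\oc)$. Then
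\[
wu\varpi^\mu=(wu_1w^{-1})\,\varpi^{w\mu}\,w\,(\varpi^{-\mu}u_2\varpi^\mu).
\]
This gives the first assertion. It also gives $\Theta_{\mu,w}=q^{\bg\ell,w\mu\bd}E_w^+\tau(\varpi^{w\mu})$, where $\ell=w\rho-\rho_P-s_-$. Here $\rho_P$ is the half-sum of the roots of $N$, and $s_+$, resp. $s_-$, is the sum of the roots of $N$, resp. $\bar N$, which lie in $w\Phi^+$. We have $w\rho=\rho_M+\frac12(s_++s_-)$ and $\rho_P=\frac12(s_+-s_-)$. Hence $\ell=\rho_M$.

Finally, for $v\in\tau^{J_w}$, the vector $\tau(\varpi^{-w\mu})v$ is fixed by $J_w^+T(\oc)$. Its projection onto $\tau^{J_w}$ is therefore its image under $E_w^-$. The formula for the adjoint follows.
\end{pf}

\begin{stat}{Lemma}\label{lem:sign}
Let $\chi\in\hT$, $\theta=\re\chi$, $w\in W^P$ and let $v\in\tau^{J_w}$ be non-zero.
\begin{enumerate}
\item If $\Theta_{\mu,w}v=\chi^\mu v$ for all $\mu\in\La^+$, then $\bg w\theta,\la\bd<0$.
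\item If $\Theta_{\mu,w}^*v=\bar\chi^\mu v$ for all $\mu\in\La^+$, then $\bg w\theta,\la\bd>0$.
\end{enumerate}
\end{stat}

\begin{pf}
Conjugation by $\varpi^\la$ sends $J_w^\pm$ into itself. Hence $E_w^\pm\tau(\varpi^\la)E_w^\pm=E_w^\pm\tau(\varpi^\la)$. Moreover $\bg\rho_M,\la\bd=0$. For deep $\mu$, lemma \ref{lem:tri} thus gives
\[
\Theta_{\mu+w^{-1}\la,w}=E_w^+\tau(\varpi^\la)\Theta_{\mu,w},\qquad
\Theta^*_{\mu-w^{-1}\la,w}=E_w^-\tau(\varpi^\la)\Theta^*_{\mu,w}.
\]
In both cases we obtain $E_w^\pm\tau(\varpi^\la)v=zv$, with $|z|=q^{\pm\bg w\theta,\la\bd}$. The operator on the left is a contraction, so $|z|\leq1$. Suppose that $|z|=1$. Then $\tau(\varpi^\la)v=zv$, and we can use Mautner's argument. For $n\in N$, the number $\|\tau(n)v-v\|$ is equal to $\|\tau(\varpi^{k\la}n\varpi^{-k\la})v-v\|$, which tends to $0$ as $k\to+\infty$. So $v\in\tau^N=0$, a contradiction.
\end{pf}

\pg[Proof of theorem \ref{thm:par}.]\label{S:parproof} --- Let $\varphi\in\Pi^K$ be a unit eigenvector. We choose its parameter $\chi\in\hT$ so that $\theta=\re\chi$ is dominant. The representation $\pi$ generated by $\varphi$ is irreducible. The space $\pi^I$ is finite-dimensional and stable under the $\Theta_\mu$ and their adjoints. Let $V\subset\pi^I$ be the generalized eigenspace of the $\Theta_\mu$ for $\chi$, and $V'\subset \pi^I$ that of the $\Theta_\mu^*$ for $\bar\chi$. The scalar product gives a perfect pairing between $V$ and $V'$.

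These spaces are non-zero. Indeed, for regular $\mu\in\La^+$, the coefficient $\bg\Theta_\mu\varphi,\varphi\bd$ is the product of $P_\mu(\chi)$ by a positive constant. If we let $A$ act on this function, we obtain a non-zero multiple of $\sum_{w\in W}D(w\chi)(w\chi)^\mu$. The character $\chi^\mu$ occurs in this sum, because $D(\chi)\neq0$.

Let $\Sigma$ be the set of $w\in W^P$ such that $f(w)\neq0$ for some $f\in V$. Define $\Sigma'$ in the same way from $V'$. Let $w$ be a minimal element of $\Sigma$. By lemma \ref{lem:tri}, evaluation at $w$ intertwines the restriction of $\Theta_\mu$ to $V$ with $\Theta_{\mu,w}$. Its image therefore contains an eigenvector for $\chi$. Lemma \ref{lem:sign} gives $\bg w\theta,\la\bd<0$. Since $\theta$ and $\la$ are dominant, the function $w\mapsto\bg w\theta,\la\bd$ is non-increasing for the Bruhat order. It is thus negative on all of $\Sigma$.

The operators $\Theta_\mu^*$ are triangular for the opposite order. The same argument, applied to the maximal elements of $\Sigma'$, shows that this function is positive on $\Sigma'$. So $\Sigma$ and $\Sigma'$ are disjoint, and $V$ is orthogonal to $V'$. This is a contradiction.\hfill$\square$

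\section{Atoms of spectral measures}\label{sec:atoms}

\subsection{Conical functions}

\pg Let $s\geq0$, $\mu_0\in\La$ and $c_1,\dots,c_s\in\CC^\times$. Let $\mu_1,\dots,\mu_s\in\La^+$ lie in an open half-space; repetitions are allowed. We associate with these data the function
\begin{equation}\label{eq:con}
\mu\longmapsto\sum_{\substack{n\in\NN^s\\ \mu_0+n_1\mu_1+\dots+n_s\mu_s=\mu}}c_1^{n_1}\cdots c_s^{n_s}.
\end{equation}
The pairs $(\mu_i,c_i)$ are its \emph{factors}. The action of $1-c_ix^{-\mu_i}$ deletes the factor $(\mu_i,c_i)$. A function on $\La$ is \emph{conical} if it is a finite linear combination of functions \eqref{eq:con}.

\pg In the rest of the section, $\xi$ is a $K$-fixed vector in a unitary representation of $G$. We assume that its function of moments $a$ is conical, and that its spectral measure $m$ has an atom at $W\chi$. We choose $\chi$ so that $\theta=\re\chi$ is dominant.

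\begin{stat}{Proposition}\label{prop:atom}
Let $\mathcal C$ be a non-empty open cone in the dominant chamber. Suppose that $a(\mu)=\sum_\psi Q_\psi(\mu)\psi^\mu$ for all large enough $\mu\in\mathcal C\cap\La$. Then $Q_\chi\neq0$, and the leading homogeneous part of $Q_\chi$ is proportional to $\prod_{\al\in\Phi_\chi^+}\bg\al,\mu\bd$.
\end{stat}

The proof is given in \S\,\ref{S:atomproof}. It uses the compact set
\[
\Omega=\{x\in\hT\mid |x^{w\mu}|\leq|\chi^\mu|\ \text{ for all } w\in W,\ \mu\in\La^+\}.
\]

\subsection{Detection of an atom}

\pg We first discard the spectrum outside $\Omega$.

\begin{stat}{Lemma}\label{lem:filter}
There is $p\in\CC[\La]^W$ such that $p(\chi)\neq0$ and such that the measure $|p|^2m$ is supported in $\Omega/W$.
\end{stat}

\begin{pf}
We write $a$ as a combination of functions \eqref{eq:con}. Call a factor $(\eta,c)$ \emph{large} if $|c|>|\chi^\eta|$. Let $p$ be the product of the polynomials $\prod_{w\in W}(1-c\,x^{-w\eta})$ over all the large factors which occur, counted with multiplicity. Since $|\chi^{w\eta}|\leq|\chi^\eta|<|c|$, we have $p(\chi)\neq0$.

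The function $a'=pp^*\cdot a$ is a combination of functions \eqref{eq:con} without large factors. It is supported in finitely many translates of $\La^+$, and there is $C>0$ such that
\[
|a'(\mu)|\leq C(1+\|\mu\|)^Cq^{\bg\theta,\mu\bd}.
\]
If $\mu'\leq\mu$ and $a'(\mu')\neq0$, then $\bg\theta,\mu'\bd\leq\bg\theta,\mu\bd$ and $\|\mu'\|=O(1+\|\mu\|)$. Let $f\in\CC[\La]^W$ have all its exponents $\leq\mu$, and let $\|f\|_1$ be the sum of the moduli of its coefficients. By \eqref{eq:mom1}, there is a constant $C'$, independent of $f$ and $\mu$, such that
\begin{equation}\label{eq:growth}
\Big|\int f\,|p|^2dm\Big|\leq C'\|f\|_1(1+\|\mu\|)^{C}q^{\bg\theta,\mu\bd}.
\end{equation}

Let $w_0$ be the longest element of $W$. Since $\bar\chi^{-1}\in W\chi$, we have $-w_0\theta=\theta$. Let $\mu\in\La^+$ and $f_\mu=\sum_wx^{w\mu}$. The exponents of $(f_\mu f_\mu^*)^n$ are $\leq n(\mu-w_0\mu)$. We apply \eqref{eq:growth} to this polynomial, take $2n$-th roots and let $n$ tend to infinity. We find that $|f_\mu|\leq|W|\,|\chi^\mu|$ on the support of $|p|^2m$. The same holds for all the multiples $k\mu$. For $x$ in the support, all the power sums of the numbers $x^{w\mu}/\chi^\mu$ are therefore bounded by $|W|$. Hence these numbers have modulus at most $1$.
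\end{pf}

\pg[Proof of proposition \ref{prop:atom}.]\label{S:atomproof} --- Let $\widehat G_\chi$ be the connected centralizer of $\chi$ in the complex dual group. Its roots are the $\al^\vee$ with $\al\in\Phi_\chi$. For $\mu\in\La^+$, let $\mathrm{ch}_\mu$ be the character of its irreducible representation of highest weight $\mu$, and $d(\mu)$ the dimension. The polynomial $d$ has degree $r=|\Phi_\chi^+|$, and its leading part $d_0$ is proportional to $\prod_{\al\in\Phi_\chi^+}\bg\al,\mu\bd$. Let $x\in\Omega$. We have the following three properties.
\begin{enumerate}
\item[(a)] $|\mathrm{ch}_\mu(x)|\leq d(\mu)|\chi^\mu|$, because the weights lie in the convex hull of $W\mu$.
\item[(b)] If $\Phi_\chi\subset\Phi_x$, then $x$ is central in $\widehat G_\chi$, and $\mathrm{ch}_\mu(x)=d(\mu)x^\mu$.
\item[(c)] Otherwise, $|\mathrm{ch}_\mu(x)|\leq C_x(1+\|\mu\|)^{r-1}|\chi^\mu|$.
\end{enumerate}
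For (c), note that the Weyl denominator of $\widehat G_\chi$ vanishes at $x$ to the order $|\Phi_\chi^+\cap\Phi_x|<r$. It suffices to differentiate the numerator and the denominator of Weyl's formula that many times.

Let $p$ be as in lemma \ref{lem:filter}. Let $h\in\CC[\La]$ satisfy $h(\chi)\neq0$ and annihilate the terms $Q_\psi(\mu)\psi^\mu$ with $\psi\neq\chi$. We put
\[
f=pp^*h\prod_{\al\in\Phi^+\setminus\Phi_\chi}(1-x^{-\al^\vee}),\qquad hD=\sum_\eta b_\eta x^\eta .
\]
Then $f(\chi)\neq0$. The action of $f$ on our exponential polynomial gives $Q(\mu)\chi^\mu$, where the leading part of $Q$ is $f(\chi)$ times that of $Q_\chi$. By \eqref{eq:mom2} and Weyl's formula for $\widehat G_\chi$, we have
\begin{equation}\label{eq:wiener}
\frac{Q(\mu)}{d(\mu)}=\int_\Omega\sum_\eta b_\eta\,\frac{\mathrm{ch}_{\mu+\eta}(x)}{d(\mu)\chi^\mu}\,d\tilde m(x)
\end{equation}
for all large $\mu\in\mathcal C\cap\La$ which are far enough from the boundary of $\mathcal C$. Here $\tilde m$ is a positive multiple of the $W$-invariant lift of $|p|^2m$. It has an atom at $\chi$.

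Let $\mu_0\in\mathcal C\cap\La$ be non-zero, and let $\mu_1,\dots,\mu_k\in\La^+$ generate the group $\La$. We average \eqref{eq:wiener} over the points
\[
\mu=n^2\mu_0+n_1\mu_1+\dots+n_k\mu_k,\qquad0\leq n_i<n,
\]
and we let $n$ tend to infinity. By (a), the integrand stays bounded. By (c), it tends to $0$ unless $\Phi_\chi\subset\Phi_x$. If $\Phi_\chi\subset\Phi_x$, it is equal to $(hD)(x)(x/\chi)^\mu+o(1)$ by (b). The numbers $(x/\chi)^{\mu_i}$ have modulus at most $1$. For $i\geq1$, they are all equal to $1$ only when $x=\chi$. So the average of $(x/\chi)^\mu$ tends to $0$ for $x\neq\chi$. By dominated convergence, the average of $Q(\mu)/d(\mu)$ tends to
\[
c=h(\chi)D(\chi)\,\tilde m(\{\chi\})\neq0 .
\]
In particular $Q\neq0$. Let $Q_0$ be its leading part. If $Q_0(\mu_0)\neq0$, the same average is asymptotic to $n^{2(\deg Q-r)}Q_0(\mu_0)/d_0(\mu_0)$. Such $\mu_0$ are Zariski dense. Hence $\deg Q=r$ and $Q_0=c\,d_0$.\hfill$\square$

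\section{Induction from a reductive subgroup}\label{sec:red}

\subsection{Statement}

\pg The aim of this section is the following theorem. Its proof is completed in \S\,\ref{S:redproof}.

\begin{stat}{Theorem}\label{thm:red}
Let $H\subset G$ be a connected reductive subgroup which is contained in no proper parabolic subgroup defined over $F$. Let $\sigma$ be a unitary representation of $H$. If $\hc$ has an eigenvector in $(\Ind_H^G\sigma)^K$, then $H=G$.
\end{stat}

\pg[Reductions.] --- An eigenvector is determined by countably many of its values, so we may assume that $\sigma$ is separable. A decomposition of $\sigma$ as a direct integral decomposes the eigenvector into eigenvectors. We therefore assume that $\sigma$ is irreducible. Its smooth vectors then form an admissible representation. After a conjugation, we also assume that a maximal split torus $S$ of $H$ lies in $T$. Let $\La_S\subset\La$ be its lattice of cocharacters.

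\pg[Exponents.]\label{S:exponents} --- Suppose in this paragraph that $S=T$. Let $\Psi\subset\Phi$ be the root system of $H$. We put $\Psi^+=\Psi\cap\Phi^+$ and define $\Delta_H$, $\rho_H$ and $W_H$ accordingly. Let $J(\sigma)$ be the space of $T(\oc)$-invariants in the normalized Jacquet module of $\sigma$ along $U\cap H$. It is finite-dimensional, and $\nu\in\La$ acts on it through $\varpi^\nu$. The characters $e\in\hT$ which occur are the \emph{exponents} of $\sigma$. We denote by $J_e(\sigma)$ the generalized eigenspaces. We shall use two standard facts.
\begin{itemize}
\item Let $u,u'$ be smooth vectors. For $\nu$ deep in the dominant chamber of $H$, the function $q^{\bg\rho_H,\nu\bd}\int_{T(\oc)}\bg\sigma(\varpi^\nu t)u,u'\bd\,dt$ is a matrix coefficient of $J(\sigma)$, and all matrix coefficients arise in this way \cite[section 4]{Cas95}.
\item The algebra $\CC[\La]^{W_H}$ acts on $J(\sigma)$ by scalars. This follows from Bernstein's description of the centre of the Iwahori--Hecke algebra \cite{HKP}.
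\end{itemize}

\subsection{Computation of the moments}

\pg A subset of a lattice is \emph{semilinear} if it is a Boolean combination of rational affine half-spaces and of cosets of subgroups of finite index. Such a set is a finite disjoint union of \emph{cells} $\nu_0+\NN\nu_1+\dots+\NN\nu_s$, where $\nu_1,\dots,\nu_s$ are linearly independent \cite{GS,ES}.

\begin{stat}{Lemma}\label{lem:cartan}
Let $g_1,g_2\in G$. Consider the map $\nu\mapsto\kappa(g_1\varpi^\nu g_2)$ on $\La$.
\begin{enumerate}
\item It stays at a bounded distance from the dominant element of $W\nu$.
\item It is affine on each part of a finite partition of $\La$ into semilinear sets.
\item For each $w\in W$, there is $\eta\in\La$ such that it is equal to $w^{-1}\nu+\eta$ when $w^{-1}\nu$ is deep. The element $\eta$ does not change if $g_2$ is replaced by $tg_2$ with $t\in T(\oc)$.
\end{enumerate}
\end{stat}

\begin{pf}
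Take an irreducible algebraic representation of $G$ with lowest weight $\omega$, and a basis of weight vectors which spans a $K$-stable lattice. Then $\bg\omega,\kappa(g)\bd$ is the least valuation of the matrix entries of $g$. Finitely many such representations determine $\kappa$. In each of them, $g_1\varpi^\nu g_2$ acts by
\[
\sum_\gamma\varpi^{\bg\gamma,\nu\bd}\,g_1\,\mathrm{pr}_\gamma\,g_2,
\]
where $\mathrm{pr}_\gamma$ is the projection onto the weight space of $\gamma$. Assertion 1 is clear. If $w^{-1}\nu$ is deep, the term $\gamma=w\omega$ dominates the others, and $t$ multiplies it by a unit. This gives assertion 3.

For assertion 2, it suffices to show that the valuation of a sum $\sum_iy_i\varpi^{n_i}$, with fixed $y_i\in F^\times$, is affine or infinite on each part of a finite semilinear partition. We use induction on the number of terms. Where the valuations of the terms are pairwise distinct, that of the sum is their minimum. Where two of them coincide, the corresponding difference $n_i-n_j$ is constant, and the two terms can be merged.
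\end{pf}

\pg Let $g\in G$ and let $v$ be a vector of $\sigma$ fixed by $H\cap gKg^{-1}$. Let $\xi\in(\Ind_H^G\sigma)^K$ be the function supported on $HgK$ such that $\xi(g)=v$. These vectors span a dense subspace. Up to a positive constant, the moments of $\xi$ are
\begin{equation}\label{eq:moments}
a(\mu)=q^{-\bg\rho,\mu\bd}\int_{\{h\in H\,\mid\,\kappa(g^{-1}hg)=\mu\}}\bg\sigma(h)v,v\bd\,dh .
\end{equation}
For $w\in W$, let $H_w=w^{-1}Hw$, and let $\sigma_w$ be the representation of $H_w$ deduced from $\sigma$.

\begin{stat}{Lemma}\label{lem:moments}
\begin{enumerate}
\item The function $a$ is conical.
\item Its support stays at a bounded distance from $W\cdot(\La_S\otimes\RR)$.
\item Suppose that $S=T$. For deep $\mu$, the number $a(\mu)$ is a finite sum of terms $q^{\bg\rho_{H_w}-\rho,\mu\bd}c(\mu)$, where $w\in W$ and $c$ is a matrix coefficient of $J(\sigma_w)$.
\end{enumerate}
\end{stat}

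\begin{pf}
We fix a minimal parabolic subgroup of $H$ containing $S$. Let $2\rho_H$ be the sum of its roots with multiplicities, and let $\La_S^+$ be the corresponding dominant cone. Let $K_H\subset H$ be a special maximal compact subgroup adapted to $S$. By the Cartan decomposition, a system of representatives of $K_H\backslash H/K_H$ consists of elements $z\varpi^\nu$, where $z$ runs over a finite subset of the centralizer of $S$ and $\nu$ over a semilinear subset of $\La_S^+$ depending on $z$. The volume of the double coset is $q^{\bg2\rho_H,\nu\bd}$ times a constant. This constant depends only on $z$ and on the facet of the chamber which contains the image of $z\varpi^\nu$, cf. \cite[section 3.2]{Mac}.

The integration over $K_H\times K_H$ reduces to a finite sum. Hence $a$ is a finite linear combination of functions
\[
\mu\longmapsto q^{-\bg\rho,\mu\bd}\sum_{\nu\in Y,\ \kappa(g_1\varpi^\nu g_2)=\mu}q^{\bg2\rho_H,\nu\bd}\bg\sigma(\varpi^\nu)u,u'\bd,
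\]
where $Y\subset\La_S^+$ is semilinear and $u,u'$ are smooth vectors. Assertion 2 follows from lemma \ref{lem:cartan}.

By the same lemma, we may assume that $Y$ is a cell, on which $\nu_0+\sum n_i\nu_i$ is sent to $\mu_0+\sum n_i\mu_i$. The $\nu_i$ lie in $\La_S^+$ and the $\mu_i$ in $\La^+$. The map is proper, so $\mu_1,\dots,\mu_s$ lie in an open half-space. Choose a compact open subgroup of $H$ which has an Iwahori factorization and fixes $u$ and $u'$. On its finite-dimensional space of fixed vectors, the compressions of the operators $\sigma(\varpi^\nu)$ depend multiplicatively on $\nu\in\La_S^+$, cf. \cite[section 4.1]{Cas95}. The generating series of the summand, in variables $X_1,\dots,X_s$ attached to $n_1,\dots,n_s$, is therefore a polynomial divided by a product of factors $1-cX_i$. This proves assertion 1.

Suppose now that $S=T$, so that we can take $z=1$, and let $\mu$ be deep. If $\kappa(g^{-1}k\varpi^\nu k'g)=\mu$ with $k,k'\in K_H$, then $w^{-1}\nu$ is deep for one of the $w\in W$ such that $w\La^+\subset\La_S^+$. By lemma \ref{lem:cartan}, we then have $w^{-1}\nu=\mu-\eta$. Here $\eta$ depends only on $(w,k,k')$ and is unchanged when $k'$ is replaced by $tk'$, $t\in T(\oc)$. We may thus average over $t$ in \eqref{eq:moments}. Assertion 3 follows from the first fact of \S\,\ref{S:exponents}, applied to $H_w$.
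\end{pf}

\subsection{A property of unitary representations}

\pg In this subsection, $S=T$.

\begin{stat}{Lemma}\label{lem:fpp}
Let $e$ be an exponent of $\sigma$ such that $\re e$ is dominant for $H$. Let $\beta\in\Delta_H$ satisfy $\bg\re e,\beta^\vee\bd\geq1$. Then there is a root $\gamma\in\Psi^+$, in which $\beta$ has a non-zero coefficient, such that $e^{\gamma^\vee}=q$.
\end{stat}

\begin{pf}
We work with smooth representations of $H$. We write $i$ and $r$ for normalized parabolic induction and restriction, and an exponent $h$ for the Hermitian dual. Let $w_0$ be the longest element of $W_H$.

By Frobenius reciprocity, $\sigma$ embeds in the principal series $i_{B\cap H}(e)$. Since $\sigma\simeq\sigma^h$, we have $\bar e^{-1}\in W_He$. It follows that $-w_0\re e=\re e$ and that $\bar e^{-1}=w_0w_1e$, where $w_1\in W_H$ fixes $\re e$. Let $\beta'=-w_0\beta$. We also have $\bg\re e,\beta'^\vee\bd\geq1$. Let $Q=LV$ be the standard parabolic subgroup of $H$ such that the simple roots of $L$ are those other than $\beta$ and $\beta'$. Then $w_1\in W_L$. Moreover $w_0$ normalizes $L$ and sends $Q$ to the opposite subgroup $\bar Q$.

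It suffices to find a root $\gamma$ of $V$ such that $e^{\gamma^\vee}=q$. Indeed, $-w_1^{-1}w_0\gamma$ then has the same property, and $\beta$ occurs in one of these two roots. Suppose that there is no such root.

Let $\omega$ be the sum of the fundamental weights of $\beta$ and $\beta'$, taken in the span of $\Psi$. For $t\geq0$, put $e_t=e\,q^{t\omega}$. For every root $\gamma$ of $V$, we have $|e_t^{\gamma^\vee}|\geq q$, with strict inequality if $t>0$. Hence
\begin{equation}\label{eq:generic}
e_t^{\gamma^\vee}\notin\{1,q,q^{-1}\}\qquad(t\geq0).
\end{equation}
There is an irreducible subquotient $\sigma_0$ of the principal series of $L$ attached to $e$ such that $\sigma\subset i_Q(\sigma_0)$. Let $\sigma_t$ be the twist of $\sigma_0$ by $q^{t\omega}$. Consider the standard intertwining operator
\[
\mathcal A_t:i_Q(\sigma_t)\longrightarrow i_{\bar Q}(\sigma_t).
\]
It is induced, on a subquotient, by the corresponding operator for the principal series $i_{B\cap H}(e_t)$. The latter is a product of operators of rank one, indexed by the roots of $V$. By \eqref{eq:generic}, each of them is regular and invertible \cite[section 3]{Cas80}. So $\mathcal A_t$ is an isomorphism, and it depends continuously on $t\geq0$.

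Let us show that $i_Q(\sigma_t)$ is irreducible. The form $\re e_t$ is dominant, and its stabilizer lies in $W_L$. Hence $we_t\notin W_Le_t$ for $w\notin W_L$. By the geometric lemma \cite{BZ}, the only constituent of $r_Qi_Q(\sigma_t)$ with exponents in $W_Le_t$ is $\sigma_t$, and it has multiplicity one. By Frobenius reciprocity, $\sigma_t$ occurs in the Jacquet module of every non-zero subrepresentation of $i_Q(\sigma_t)$. By the second adjunction, it occurs in that of every non-zero quotient of $i_{\bar Q}(\sigma_t)$. These two induced representations are isomorphic, so they are irreducible. In particular $\sigma=i_Q(\sigma_0)$.

Translation by $w_0$ identifies $i_{\bar Q}(\sigma_t)^h$ with $i_Q(\sigma_0'\otimes q^{t\omega})$, where $\sigma_0'$ is the conjugate of $\sigma_0^h$ by $w_0$. The exponents of $\sigma_0'$ lie in $W_Lw_0\bar e^{-1}=W_Le$. For $t=0$, we obtain $\sigma\simeq i_Q(\sigma_0')$. The preceding paragraph then shows that $\sigma_0'\simeq\sigma_0$. We fix such an isomorphism. Together with $\mathcal A_t$, it gives a non-degenerate invariant sesquilinear form on $i_Q(\sigma_t)$, which is continuous in $t$ in the compact model. By Schur's lemma, these forms become Hermitian after multiplication by a continuous function of modulus $1$. Their signature on the vectors fixed by a given compact open subgroup is then constant. The form is definite for $t=0$. So $i_Q(\sigma_t)$ is unitary for all $t\geq0$.

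The matrix coefficients of a unitary representation are bounded. Hence its exponents $e'$ satisfy $\bg\re e',\nu\bd\leq\bg\rho_H,\nu\bd$ for all $\nu$ which are dominant for $H$. For large $t$, this fails for the exponents in $W_Le_t$, as we see by taking $\nu$ central in $L$ and positive on the roots of $V$. This is a contradiction.
\end{pf}

\subsection{End of the argument}

\pg[Proof of theorem \ref{thm:red}.]\label{S:redproof} --- Let $\chi$ be the parameter of an eigenvector, with $\theta=\re\chi$ dominant. One of the vectors $\xi$ considered above is not orthogonal to this eigenvector. By lemma \ref{lem:moments}, proposition \ref{prop:atom} applies to $\xi$.

If $S\neq T$, the moments vanish at the large elements of some open cone in the dominant chamber. This contradicts the proposition. So $S=T$.

The moments are then given by an exponential polynomial for deep $\mu$. Let $Q_\chi$ be its coefficient at $\chi$, and let
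\[
\partial=\prod_{\al\in\Phi_\chi^+}\partial_{\al^\vee}
\]
be the product of the derivatives along the coroots. A $W$-invariant scalar product identifies $\al^\vee$ with a positive multiple of $\al$. Hence $\partial\big(\prod_{\al\in\Phi_\chi^+}\al\big)>0$, and proposition \ref{prop:atom} gives $\partial Q_\chi\neq0$. We use lemma \ref{lem:moments} and replace $(H,\sigma)$ by a suitable $(H_w,\sigma_w)$. We obtain an exponent $e$ of $\sigma$ and a matrix coefficient $Q(\mu)e^\mu$ of $J_e(\sigma)$ such that
\begin{equation}\label{eq:match}
e=\chi\,q^{\rho-\rho_H}\qquad\text{and}\qquad\partial Q\neq0 .
\end{equation}

Let $\Delta_0=\Delta\cap\Delta_H$. Let $\Phi_0$ and $W_0$ be the root subsystem and the subgroup of $W$ which it generates. For $\beta\in\Delta_H$, the integer $\bg\rho-\rho_H,\beta^\vee\bd=\bg\rho,\beta^\vee\bd-1$ is zero if $\beta\in\Delta_0$, and it is at least $1$ otherwise. Thus $\re e$ is dominant for $H$, and $\bg\re e,\beta^\vee\bd\geq1$ for $\beta\in\Delta_H\setminus\Delta_0$.

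Suppose that $H\neq G$. If we had $\Delta_H\subset\Delta$, then $H$ would be a proper Levi subgroup, which is excluded. So there is $\beta\in\Delta_H\setminus\Delta_0$. Let $\gamma$ be given by lemma \ref{lem:fpp}. It does not lie in $\Phi_0$, and
\[
1=\bg\re e,\gamma^\vee\bd=\bg\theta,\gamma^\vee\bd+\bg\rho-\rho_H,\gamma^\vee\bd .
\]
The first term on the right is non-negative, and the second is at least $1$. The second term is therefore equal to $1$. By \eqref{eq:match}, we get $\chi^{\gamma^\vee}=1$. So the homogeneous element
\[
f=\prod_{\al\in\Phi_\chi^+\setminus\Phi_0}\al^\vee
\]
of the symmetric algebra of $\La\otimes\CC$ has positive degree.

Let $W_e$ be the stabilizer of $e$ in $W_H$. It fixes the dominant form $\re e$, so it lies in $W_0$. Hence it fixes $\rho-\rho_H$, and therefore $\chi$. It also permutes $\Phi^+\setminus\Phi_0$. Thus $f$ is invariant under $W_e$.

On $J_e(\sigma)$, an element $\mu\in\La$ acts by $e^\mu\exp(n(\mu))$, where $n$ is linear and its values are commuting nilpotent operators. In logarithmic coordinates centred at $e$, the element $f$ defines a $W_e$-invariant formal function on $\hT$ which vanishes at $e$. This function acts on $J_e(\sigma)$ by $f(n)$. The completed local ring of $\hT/W_H$ at the image of $e$ is the ring of $W_e$-invariant formal functions. So $f(n)$ is also the action of an element of $\CC[\La]^{W_H}$ which vanishes at $e$. By \S\,\ref{S:exponents}, we have $f(n)=0$. The differential operator attached to $f$ therefore annihilates $Q$. Since it divides $\partial$, this contradicts \eqref{eq:match}.\hfill$\square$

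\section{Proof of the main results}\label{sec:end}

\subsection{Arbitrary subgroups}

\pg We need one more lemma.

\begin{stat}{Lemma}\label{lem:fixed}
Let $P=MN$ be a standard parabolic subgroup, $\Gamma\subset P$ a closed subgroup and $\sigma$ a unitary representation of $\Gamma$. Suppose that $\Ind_\Gamma^P\sigma$ has a non-zero $N$-fixed vector. If $\Gamma$ is algebraic, then $N\subset\Gamma$. If $\Gamma$ is discrete, then $N=1$.
\end{stat}

\begin{pf}
The $N$-fixed vectors form a subrepresentation. It contains a smooth vector $f$ with $f(1)\neq0$. This vector is fixed by the open subgroup $L=CN$, where $C$ is a torsion-free congruence subgroup of $M(\oc)$. The group $L$ is an increasing union of compact open subgroups, so all modular characters are trivial on it. Since $f$ is constant on $L$ and square-integrable, the quotient $(\Gamma\cap L)\backslash L$ has finite volume.

If $\Gamma$ is algebraic, then $(\Gamma\cap L)N$ is closed in $L$, and $(\Gamma\cap N)\backslash N$ has finite volume. This quotient is an affine space over $F$, on which the invariant measure is an additive Haar measure. It is therefore a point. If $\Gamma$ is discrete, the elements of $\Gamma\cap L$ have finite order. So $\Gamma\cap L=1$, the group $L$ has finite volume, and $N=1$.
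\end{pf}

\pg[Proof of theorem \ref{thm:main}.]\label{S:main} --- We begin with assertion 2. The condition is clearly sufficient. Conversely, let $\varphi\in(\Ind_H^G\sigma)^K$ be an eigenvector with parameter $\chi$. By theorem \ref{thm:par}, it takes its values in $\sigma^N$. The vector $\varphi(1)$ is non-zero and fixed by $M(\oc)$. It is an eigenvector for the subalgebra $\CC[\La]^W$ of the spherical Hecke algebra $\CC[\La]^{W_M}$ of $M$. The second algebra is finite over the first. So $\varphi(1)$ generates a finite-dimensional module. This module contains an eigenvector, whose parameter lies in $W\chi$. That eigenvector generates the required representation $\sigma'$.

We turn to assertion 1. Suppose that $\Ind_H^G\sigma$ has an irreducible unramified subrepresentation. Let $H^\circ$ be the neutral component of $H$. The representation $\Ind_H^G\sigma$ embeds in $\Ind_{H^\circ}^G\sigma$, and a parabolic subgroup is its own normalizer. So we may assume that $H$ is connected. Let $P=MN$ be minimal among the parabolic subgroups defined over $F$ which contain $H$. After a conjugation, it is standard. We have $\Ind_H^G\sigma=\Ind_P^G\tau$ with $\tau=\Ind_H^P\sigma$. By assertion 2, the representation $\tau^N$ of $M$ has an irreducible unramified subrepresentation.

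Lemma \ref{lem:fixed} gives $N\subset H$. Hence $H=H_MN$ with $H_M=H\cap M$, and $\tau^N=\Ind_{H_M}^M\sigma^N$. The group $H_M$ is connected and lies in no proper parabolic subgroup of $M$ defined over $F$. It is therefore reductive, by the theorem of Borel--Tits \cite{BT}. Theorem \ref{thm:red}, applied to $M$, gives $H_M=M$. Thus $H=P$.\hfill$\square$

\subsection{The corollaries}\label{ssec:cor}

\pg[Proof of corollary \ref{cor:var}.] --- The orbits of $G$ in $X(F)$ are locally closed. So $L^2(X)$ is a direct integral of representations $\Ind_{G_x}^G1$, where $G_x$ is the stabilizer of $x$. If there is an eigenvector, theorem \ref{thm:main} shows that $G_x$ is parabolic for $x$ in a set of positive measure. Such a set is Zariski dense. The geometric points with a parabolic stabilizer form the set $G\cdot X^B$, which is closed because $G/B$ is complete. This set is then all of $X$, and every orbit is complete.\hfill$\square$

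\pg[Proof of corollary \ref{cor:dense}.] --- Let $H$ be the Zariski closure of $\Gamma$. We have $L^2(\Gamma\backslash G)=\Ind_H^G(\Ind_\Gamma^H1)$. By theorem \ref{thm:main}, the group $H$ is parabolic, and its unipotent radical fixes a non-zero vector of $\Ind_\Gamma^H1$. By lemma \ref{lem:fixed}, this radical is trivial. So $H=G$.\hfill$\square$

\pg[Proof of corollary \ref{cor:amp}.] --- Since $H$ is proper and unimodular, it is not parabolic. Let $\vol(H\cap K)=1$. Let $\mathcal P$ be the set of positive definite functions $\psi$ on $H$ which are bi-invariant under $H\cap K$ and satisfy $\psi(1)=1$. It is compact for pointwise convergence. Each $\psi\in\mathcal P$ is the diagonal coefficient of a unit vector $v$, fixed by $H\cap K$, in a unitary representation $\sigma$. Let $m_\psi$ be the spectral measure of the vector of $(\Ind_H^G\sigma)^K$ which is supported on $HK$ and takes the value $v$ at $1$. For $f\in\hc$, we have
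\[
\int|f|^2\,dm_\psi=\int_H(f^**f)(h)\,\psi(h)\,dh .
\]
This is a continuous function of $\psi$. Its supremum over $\mathcal P$ is the norm which we have to bound.

Let $f_1,\dots,f_k$ generate $\hc$, and put $f_0=1-\delta\sum_i(f_i-\chi(f_i))^*(f_i-\chi(f_i))$. Then $\chi(f_0)=1$. If $\delta>0$ is small, $f_0$ takes its values in $[0,1]$ on the parameters of the unitary unramified representations, and it is equal to $1$ at none of them other than $\chi$. By theorem \ref{thm:main}, the measures $m_\psi$ have no atoms. So $\int f_0^{2n}\,dm_\psi$ decreases to $0$ for every $\psi$. By Dini's theorem, the convergence is uniform on $\mathcal P$. We take $f=f_0^n$ with $n$ large.\hfill$\square$

\end{document}
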